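\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Holomorphic charts for magnetic complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact real-analytic Riemannian manifold carrying a closed real-analytic $2$-form $\beta$. Hall and Kirwin showed that the associated magnetic flow, continued to time $i$, defines a complex structure on a tube in $T^{\ast}M$, and they described this structure in three equivalent ways. We give a short proof of their theorem by writing down holomorphic charts: the coordinates of $M$, composed with the time-$i$ flow. The flow at time $i$ is obtained by iterating one convergent power series. In the resulting charts, a real-analytic map on $M$ and its holomorphic extension have the same Taylor series, and the descriptions by holomorphic functions and by Bruhat--Whitney embeddings follow together. The proof needs no estimates for differential equations, no integrability theorem, and no prior complexification of $M$. We also recover the K\"{a}hler property and the antiholomorphic intertwiner between $\beta$ and $-\beta$.
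\end{abstract}

\section{Introduction}

A real-analytic metric on a compact manifold $M$ singles out a complex structure near the zero-section of $TM\cong T^{\ast}M$. This \emph{adapted} complex structure is due to L. Lempert and R. Sz\H{o}ke \cite{LS,Szoke} and to V. Guillemin and M. Stenzel \cite{GS}. T. Thiemann \cite{Thiemann} later suggested producing complex structures on cotangent bundles from Hamiltonian flows at imaginary time, and B. Hall and W. Kirwin \cite{HK1} showed that for the geodesic flow this prescription returns the adapted structure.

In \cite{HK2}, Hall and Kirwin replace the geodesic flow by a magnetic flow. They first prove long-time existence for the complexified equations of motion, by means of a growth estimate and an extension lemma. They then continue the vertical distribution to time $i$, and show that the result is involutive and transverse to its conjugate, so that the Newlander--Nirenberg theorem applies. A separate argument compares this structure with a Bruhat--Whitney complexification \cite{WB} of $M$, and the statement about holomorphic functions is deduced from that comparison.

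The closest later work is that of Lempert \cite[Sec.~4]{Lempert}. For a general analytic flow, he complexifies both the phase space and the base, forms a manifold of holomorphically extendable trajectories, and pulls back the $(1,0)$-bundle of the complexified base by evaluation at a complex time. He proves that this gives a complex structure for small nonreal times \cite[Thm.~4.4]{Lempert}, and indicates that time $i$ can be reached by rescaling. When the magnetic field is nonzero, that last step calls for a further argument (Remark \ref{rem:scaling}).

In the present paper, we work at time $i$ and in one coordinate patch at a time. Three observations make up the proof.
\begin{enumerate}
\item Near a fixed point, the formula $\Phi_{\sigma}=(\Phi_{\sigma/N})^{N}$ continues a real-analytic flow to as large a disk of complex times as we like. This replaces the long-time existence theory.
\item The coordinates of $M$, composed with the time-$i$ flow, form a chart whose $(1,0)$-space is the continued vertical subspace. So there is no integrability to check, and the charts are automatically compatible.
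\item In these charts, composing a real-analytic map with the time-$i$ flow amounts to reading its Taylor series with complex arguments. This gives the other two descriptions at once.
\end{enumerate}
The outside facts we use are the identity theorem, the inverse function theorem, and Cauchy's theorem that the local flow of a real-analytic vector field is real analytic jointly in time and initial point. (For the last, apply \cite[Thm.~1.1]{IY} to a local holomorphic extension of the field.)

The simplification lies in this arrangement and in what it makes unnecessary; the separate ingredients have precedents. The iteration is the familiar way of extending a local one-parameter group. The linearization along the zero-section, its nondegeneracy at time $i$, and the compactness argument for injectivity appear in \cite[Thms.~3.1 and 4.1]{HK2}, and we prove them again here. The link between the continued vertical subspace and the kernel of the time-$i$ projection is in \cite[Thm.~4.2]{HK2} and \cite[Prop.~4.3]{Lempert}. J. Mour\~{a}o and J. Nunes \cite[Sec.~2]{MN} use coordinates transported by a complex-time flow to deform a given complex structure for small times. Results of \cite{HK2} are numbered as in the arXiv version.

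\section{Main Results}

Throughout, $(M^{n},g)$ is a compact real-analytic Riemannian manifold and $\beta$ is a closed real-analytic $2$-form on $M$. We write $\pi:T^{\ast}M\rightarrow M$ for the projection and $\omega=dx^{j}\wedge dp_{j}$ for the canonical symplectic form, and we set
\[
\omega^{\beta}=\omega-\pi^{\ast}\beta,\qquad E(x,p)=\tfrac{1}{2}g(p,p),\qquad T^{\ast,R}M=\{(x,p):g(p,p)<R^{2}\}.
\]
By compactness, every neighborhood of the zero-section contains one of the tubes $T^{\ast,R}M$. The \emph{magnetic flow} $\Phi_{\sigma}$ is the flow of the vector field $X_{E}$ defined by $\omega^{\beta}(X_{E},\cdot)=dE$. With $V_{z}\subset T_{z}^{\mathbb{C}}T^{\ast}M$ the complexified vertical subspace, put
\[
P_{z}(\sigma)=(\Phi_{\sigma})_{\ast}V_{\Phi_{-\sigma}(z)},\qquad\sigma\in\mathbb{R}.
\]

Let $D=\{\sigma\in\mathbb{C}:|\sigma|<2\}$. A map from $\mathbb{R}$ into a complex manifold \emph{continues to $D$} if it agrees on $(-2,2)$ with a holomorphic map defined on $D$. By the identity theorem the continuation is unique, and we denote it by the same symbol. For $P_{z}$, the target is the Grassmannian of $n$-planes in $T_{z}^{\mathbb{C}}T^{\ast}M$.

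The following is the main theorem of Hall and Kirwin \cite[Thm.~2.1]{HK2}.

\begin{theorem}
\label{thm:main}For some $R>0$, the tube $T^{\ast,R}M$ carries a complex structure, called the magnetic complex structure, with the following properties.

\begin{enumerate}
\item \label{main.vert}At each $z\in T^{\ast,R}M$, the map $\sigma\mapsto P_{z}(\sigma)$ continues to $D$, and the $(1,0)$-space at $z$ is $P_{z}(i)$.

\item \label{main.emb}Let $X$ be any complex manifold containing $M$ as a real-analytic, totally real submanifold of maximal dimension. There is an $r\in(0,R]$ such that $\sigma\mapsto\pi\circ\Phi_{\sigma}(z)\in X$ continues to $D$ for every $z\in T^{\ast,r}M$, and $\pi\circ\Phi_{i}$ maps $T^{\ast,r}M$ biholomorphically onto an open subset of $X$.

\item \label{main.funct}Let $f:M\rightarrow\mathbb{C}$ be real analytic. There is an $r\in(0,R]$ such that $\sigma\mapsto f\circ\pi\circ\Phi_{\sigma}(z)$ continues to $D$ for every $z\in T^{\ast,r}M$, and $f_{\mathbb{C}}=f\circ\pi\circ\Phi_{i}$ is holomorphic on $T^{\ast,r}M$.
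\end{enumerate}
\end{theorem}

\begin{remark}
Given $X$, we may replace $R$ by the radius in Point \ref{main.emb}, and then Points \ref{main.vert} and \ref{main.emb} hold on the same tube, as they are worded in \cite[Thm.~2.1]{HK2}. That radius must be chosen after $X$, as it is in \cite[Thms.~4.1 and 4.2]{HK2}. Indeed, take $M=\mathbb{R}/\mathbb{Z}$, $\beta=0$, and $X=\{|\operatorname{Im}w|<\delta\}/\mathbb{Z}$. Then $\pi\circ\Phi_{i}(x,p)=x+ip$, which forces $r\leq\delta$.
\end{remark}

We prove Point \ref{main.vert} in Section \ref{sec:charts} and the other two points in Section \ref{sec:maps}. Section \ref{sec:kahler}, which is not needed for Theorem \ref{thm:main}, establishes the companion result \cite[Thm.~2.2]{HK2}.

\begin{theorem}
\label{thm:kahler}Let $R$ be as in Theorem \ref{thm:main}.

\begin{enumerate}
\item The subspaces $P_{z}(\sigma)$, for $z\in T^{\ast,R}M$ and $\sigma\in D$, are Lagrangian, and $\omega^{\beta}$ is a K\"{a}hler form for the magnetic complex structure.

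\item The zero-section is totally real, of maximal dimension.

\item If $R$ serves for both $\beta$ and $-\beta$, then $\nu(x,p)=(x,-p)$ is antiholomorphic from the structure defined by $\beta$ to the one defined by $-\beta$.
\end{enumerate}
\end{theorem}

\section{Charts from the imaginary-time flow\label{sec:charts}}

We begin with a fact about an arbitrary analytic flow. For a map $\Psi_{\sigma}(z)$, the symbol $d\Psi_{\sigma}(z)$ denotes the matrix of partial derivatives in $z$.

\begin{lemma}
\label{lem:flow}(Continuation at a fixed point) Let $\Phi_{\sigma}$ be the flow of a real-analytic vector field that is defined near $0\in\mathbb{R}^{m}$, vanishes at $0$, and has linear part $A$ there. Then there is a holomorphic map $(\sigma,z)\mapsto\Psi_{\sigma}(z)\in\mathbb{C}^{m}$, defined on a neighborhood of $\overline{D}\times\{0\}$ in $\mathbb{C}\times\mathbb{C}^{m}$, that agrees with $\Phi$ at real points and satisfies
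\begin{equation}
\Psi_{\sigma}(0)=0,\qquad d\Psi_{\sigma}(0)=e^{\sigma A}. \label{eqn:fixed}
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's theorem, the Taylor series of $\Phi$ at $(0,0)$ defines a holomorphic map $\phi$ on a polydisk $\{|\sigma|<\delta\}\times Q$, equal to $\Phi$ at real points. The relations $\phi_{\sigma}(0)=0$ and $d\phi_{\sigma}(0)=e^{\sigma A}$ hold for real $\sigma$, hence for all $|\sigma|<\delta$. Choose an integer $N>2/\delta$ and let
\[
\Psi_{\sigma}=\phi_{\sigma/N}\circ\cdots\circ\phi_{\sigma/N}\qquad(N\text{ factors}).
\]
The set of $(\sigma,z)$ where this composition makes sense is open, and it contains $\overline{D}\times\{0\}$ because each factor fixes $0$. The composition is holomorphic, it equals $\Phi$ at real points by the group law, and it satisfies (\ref{eqn:fixed}) by the chain rule.
\end{proof}

Now fix $x_{0}\in M$ and take real-analytic coordinates centered at $x_{0}$ with $g_{jk}(0)=\delta_{jk}$. The associated coordinates $(x,p)$ identify $(x_{0},0)$ with $0\in\mathbb{R}^{2n}$, and every vertical subspace with $V=\{0\}\times\mathbb{C}^{n}$. Write $\beta=\frac{1}{2}\beta_{jk}dx^{j}\wedge dx^{k}$ with $\beta_{jk}=-\beta_{kj}$. Contracting $\omega^{\beta}$ with a vector $(\dot{x},\dot{p})$ gives $\dot{x}^{l}dp_{l}+(\beta_{lj}\dot{x}^{j}-\dot{p}_{l})dx^{l}$, so the equations of motion are
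\begin{equation}
\dot{x}^{l}=g^{lj}p_{j},\qquad\dot{p}_{l}=\beta_{lj}g^{jk}p_{k}-\frac{1}{2}\frac{\partial g^{jk}}{\partial x^{l}}p_{j}p_{k}. \label{eqn:motion}
\end{equation}
Thus $X_{E}$ vanishes on the zero-section. Its linear part at $0$ is $A(u,v)=(v,Bv)$, where $B=(\beta_{jk}(0))$, and so
\begin{equation}
e^{\sigma A}(u,v)=\left(u+\int_{0}^{\sigma}e^{sB}v\,ds,\ e^{\sigma B}v\right). \label{eqn:linear}
\end{equation}
Since $B$ is real and skew-symmetric, $iB$ is Hermitian. Therefore
\begin{equation}
e^{itB}\text{ is positive definite for every }t\in\mathbb{R}. \label{eqn:positive}
\end{equation}

Apply Lemma \ref{lem:flow} to $X_{E}$, and let $\zeta_{\sigma}(z)\in\mathbb{C}^{n}$ consist of the first $n$ components of $\Psi_{\sigma}(z)$. For real $\sigma$ and $z$, these are the coordinates of $\pi\circ\Phi_{\sigma}(z)$.

\begin{lemma}
\label{lem:chart}(Holomorphic charts) For every sufficiently small open neighborhood $W$ of $0$ in $\mathbb{R}^{2n}$, the following hold.

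\begin{enumerate}
\item For $z\in W$, the map $\sigma\mapsto P_{z}(\sigma)$ continues to $D$.

\item The map $\zeta_{i}$ is a diffeomorphism of $W$ onto an open subset of $\mathbb{C}^{n}$, and the complex structure that it pulls back has $(1,0)$-spaces $P_{z}(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{eqn:fixed}) and the compactness of $\overline{D}$, the matrix $d\Psi_{\sigma}(z)$ is defined and invertible on $\overline{D}\times W$ once $W$ is small. For real $\sigma\in D$, the definition of $P_{z}$ reads
\begin{equation}
P_{z}(\sigma)=\left(d\Psi_{-\sigma}(z)\right)^{-1}V. \label{eqn:P}
\end{equation}
The right-hand side is holomorphic in $\sigma\in D$, so it is the required continuation. Since $P_{z}(\sigma)$ equals its conjugate for real $\sigma$, the identity theorem also gives $\overline{P_{z}(\sigma)}=P_{z}(\bar{\sigma})$.

(2) By (\ref{eqn:fixed}) and (\ref{eqn:linear}), the differential of $\zeta_{i}$ at $0$ sends $(u,v)\in\mathbb{R}^{2n}$ to
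\[
u+i\int_{0}^{1}e^{itB}v\,dt,\qquad\text{which has imaginary part}\qquad\frac{1}{2}\int_{-1}^{1}e^{itB}v\,dt.
\]
By (\ref{eqn:positive}), this imaginary part vanishes only for $v=0$. Hence the differential is injective, and by the inverse function theorem $\zeta_{i}$ is a diffeomorphism of any small $W$ onto an open set.

The $(0,1)$-space of the pulled-back structure is the common kernel in $\mathbb{C}^{2n}$ of the forms $d\zeta_{i}^{1},\ldots,d\zeta_{i}^{n}$. These forms are the first $n$ rows of $d\Psi_{i}(z)$, so their common kernel is $(d\Psi_{i}(z))^{-1}V=P_{z}(-i)$. Conjugating, the $(1,0)$-space is $P_{z}(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Point \ref{main.vert}]
As $x_{0}$ ranges over $M$, the sets $W$ cover the zero-section, and hence some tube $T^{\ast,R}M$. The subspace $P_{z}(i)$ does not depend on the chart, because continuations are unique. So any two of the charts $\zeta_{i}$ define the same $(1,0)$-spaces on their overlap, which says that their transition map satisfies the Cauchy--Riemann equations. The charts therefore form a holomorphic atlas on $T^{\ast,R}M$, with $(1,0)$-spaces $P_{z}(i)$.
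\end{proof}

\begin{remark}
\label{rem:scaling}Rescaling alone does not reduce Lemma \ref{lem:chart} to a statement about small times. If $(x(\sigma),p(\sigma))$ solves (\ref{eqn:motion}), then $(x(c\sigma),cp(c\sigma))$ solves the system with $c\beta$ in place of $\beta$. A result for $\beta$ at a small time $ic$ thus becomes a result at time $i$ only for the weaker field $c\beta$. Nor is it enough that constant paths are solutions. For the scalar equation $\ddot{x}=b\dot{x}$ with $b\neq0$ and $\sin b=0$, the value $x(i)=x(0)+\dot{x}(0)(e^{ib}-1)/b$ is real for all real initial data, and we get no chart. In the magnetic case, (\ref{eqn:positive}) rules this out.
\end{remark}

\section{Holomorphic functions and Bruhat--Whitney embeddings\label{sec:maps}}

The two remaining points of Theorem \ref{thm:main} come from one statement about maps.

\begin{lemma}
\label{lem:maps}(Extension of maps) Let $f$ be a real-analytic map of $M$ into a complex manifold $Y$. There is an $r\in(0,R]$ such that $\sigma\mapsto f\circ\pi\circ\Phi_{\sigma}(z)$ continues to $D$ for every $z\in T^{\ast,r}M$, and $f_{\mathbb{C}}=f\circ\pi\circ\Phi_{i}$ is holomorphic on $T^{\ast,r}M$. Near $(x_{0},0)$ we have
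\begin{equation}
f_{\mathbb{C}}=\tilde{f}\circ\zeta_{i}, \label{eqn:fC}
\end{equation}
where $\tilde{f}$ is the holomorphic extension of the coordinate expression of $f$ at $x_{0}$.
\end{lemma}

\begin{proof}
In a holomorphic chart of $Y$, the Taylor series of $f$ at $x_{0}$ defines $\tilde{f}$ on a polydisk $U$ about $0\in\mathbb{C}^{n}$. Since $\zeta_{\sigma}(0)=0$ for all $\sigma\in\overline{D}$, we can shrink $W$ so that $\zeta_{\sigma}(z)\in U$ on $\overline{D}\times W$. For $z\in W$, the map $\sigma\mapsto\tilde{f}(\zeta_{\sigma}(z))$ is then holomorphic on $D$ and equals $f\circ\pi\circ\Phi_{\sigma}(z)$ for real $\sigma$. It is therefore the continuation. Setting $\sigma=i$ gives (\ref{eqn:fC}), which is holomorphic because $\zeta_{i}$ is a holomorphic chart. The shrunken sets $W$ still cover a tube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Points \ref{main.emb} and \ref{main.funct}]
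Point \ref{main.funct} is the case $Y=\mathbb{C}$ of Lemma \ref{lem:maps}.

For Point \ref{main.emb}, take $Y=X$ and let $f$ be the inclusion, so that $f_{\mathbb{C}}=\pi\circ\Phi_{i}$. Since $M$ is totally real of maximal dimension, a real basis of $T_{x_{0}}M$ is a complex basis of $T_{x_{0}}X$. Hence $d\tilde{f}(0)$ is invertible. By (\ref{eqn:fC}), $f_{\mathbb{C}}$ is a local biholomorphism at each point of the zero-section, and so on a tube.

It remains to see that $f_{\mathbb{C}}$ is injective on some tube. Otherwise there are points $z_{k}\neq z_{k}^{\prime}$, approaching the zero-section, with $f_{\mathbb{C}}(z_{k})=f_{\mathbb{C}}(z_{k}^{\prime})$. Along a subsequence they converge to points $(x,0)$ and $(x^{\prime},0)$ with the same image. These points are fixed by the flow, so their images are $x$ and $x^{\prime}$. Thus $x=x^{\prime}$, which contradicts the injectivity of $f_{\mathbb{C}}$ near $(x,0)$.
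\end{proof}

\section{The K\"{a}hler form and the intertwiner\label{sec:kahler}}

We keep the notation of Section \ref{sec:charts}. The Lagrangian and time-reversal arguments below are those of \cite[Secs.~3 and 7]{HK2}. Positivity is a second application of (\ref{eqn:positive}).

\medskip
\begin{proof}[Proof of Theorem \ref{thm:kahler}]
(1) By (\ref{eqn:P}), $P_{z}(\sigma)$ is spanned by vectors depending holomorphically on $\sigma$. Their $\omega^{\beta}$-pairings vanish for real $\sigma$, since $V$ is Lagrangian and the flow is symplectic, and therefore vanish on all of $D$. In particular $P_{z}(\pm i)$ are Lagrangian, so the closed form $\omega^{\beta}$ has type $(1,1)$.

It follows that the Hermitian form $-i\omega^{\beta}(Z,\overline{Z^{\prime}})$ on $P_{z}(i)$ is nondegenerate throughout the tube. Its signature is then constant on each fiber of the tube, and we need only check positivity at $z=(x_{0},0)$. There $P_{z}(i)=e^{iA}V$. The matrix $e^{\sigma A}$ preserves $\omega_{z}^{\beta}$ for real $\sigma$, hence for complex $\sigma$. For $Z=e^{iA}(0,v)$ with $0\neq v\in\mathbb{C}^{n}$, we have $\overline{Z}=e^{-iA}(0,\bar{v})$, so (\ref{eqn:linear}) and (\ref{eqn:positive}) give
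\[
-i\omega^{\beta}(Z,\overline{Z})=-i\omega^{\beta}\left(e^{2iA}(0,v),(0,\bar{v})\right)=\int_{0}^{2}\bar{v}\cdot e^{itB}v\,dt>0.
\]

(2) The flow fixes the zero-section, so $\zeta_{i}(x,0)=x$. In each chart the zero-section is thus an open piece of $\mathbb{R}^{n}\subset\mathbb{C}^{n}$.

(3) We indicate the field by a superscript. The case $c=-1$ of the rescaling in Remark \ref{rem:scaling} says that $\nu\circ\Phi_{\sigma}^{\beta}=\Phi_{-\sigma}^{-\beta}\circ\nu$. Since $\nu$ preserves vertical subspaces, $\nu_{\ast}P_{z}^{\beta}(\sigma)=P_{\nu(z)}^{-\beta}(-\sigma)$ for real $\sigma$, and hence on $D$. At $\sigma=i$, this says that $\nu_{\ast}$ takes the $(1,0)$-spaces for $\beta$ to the $(0,1)$-spaces for $-\beta$.
\end{proof}

\end{document}
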